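\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\Sh}{\mathcal S\!\mathcal H}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1 , #2 \rangle}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\one}{\mathbf 1}
\allowdisplaybreaks

\begin{document}

\title[Analytic wavefront set and continuous shearlets]{Resolution of the Analytic and Ultradifferentiable Wavefront Sets using Continuous Shearlets}
\author{Claude}
\date{Autonomous unpublished manuscript}


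\begin{abstract}
A directed point lies outside the wavefront set of a distribution exactly when the continuous shearlet transform is $O(a^k)$ near this point for every $k$. This criterion ignores the size of the constants, and so it cannot tell a smooth function from an analytic one. In this paper, we determine what the constants detect. For an arbitrary real generator $\psi$ and an arbitrary sequence $N_k\ge 1$, we give necessary and sufficient conditions for the estimates $|\Sh_f(a,s,t)|\le C^{k+1}N_k a^k$ to characterize the wavefront set with respect to a given Denjoy--Carleman class. It follows that one explicit generator resolves all these wavefront sets, the analytic one included. We also find the exact range of exponents $\theta$ for which the decay $\exp(-ca^{-\theta})$ can resolve the analytic or a Gevrey wavefront set, and we show that the classical band-limited shearlets stop at Gevrey order two.
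\end{abstract}

\maketitle

\section{Introduction}

The continuous shearlet transform $\Sh_f(a,s,t)=\ip{f}{\psi_{ast}}$ tests a distribution $f$ against copies of one generator $\psi$ at scale $a$, slope $s$ and location $t$. Kutyniok and Labate \cite[Theorem~5.1]{KL} proved, for certain band-limited generators on $\R^2$, that $(t_0,s_0)$ lies outside the wavefront set of $f$ if and only if
\begin{equation}\label{eq.KL}
|\Sh_f(a,s,t)|\le C_k\,a^k \quad\text{for all } k,
\end{equation}
uniformly for $(s,t)$ near $(s_0,t_0)$. Many questions on partial differential equations, such as unique continuation, depend on a finer object, the {\it analytic wavefront set} $WF_A(f)$. Between the two lie the wavefront sets $WF_M(f)$ of the Gevrey and other Denjoy--Carleman classes \cite{Hor}. It is natural to ask whether these can be read from the constants in \eqref{eq.KL}. In the analytic case there is an apparent obstruction: one expects the decay $e^{-c/a}$, but an exponentially decaying function whose moments all vanish is zero.

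In this paper, we show that shearlets nevertheless resolve all these sets. Consider parabolic scaling on $\R^d$, $d\ge2$, write $x=(x_1,x')$, and let
\begin{equation}\label{eq.explicit}
\psi(x)=\re\, \exp\bigl(-\sqrt{1+|x'|^2-ix_1}\,\bigr).
\end{equation}
We will prove that, for every tempered distribution $f$,
$$ (t_0,\pm(1,s_0))\notin WF_A(f)\quad\Longleftrightarrow\quad |\Sh_f(a,s,t)|\le C e^{-c/\sqrt a}\ \text{ near }(s_0,t_0), $$
for some $C,c>0$. The same transform resolves the Gevrey wavefront set of order $\sigma$ by the decay $\exp(-ca^{-1/(1+\sigma)})$, and every $WF_M$ by the bounds $C^{k+1}k!M_ka^k$. The obstruction is avoided because $\hat\psi$ is flat on the hyperplane $\eta_1=0$ but positive off it. For an analytic function, the coefficient at scale $a$ is then governed by frequencies of size $a^{-1/2}$ rather than $a^{-1}$.

This is a special case of our main result, Theorem~\ref{th.main}, which covers every real generator and every anisotropy exponent in $(0,1)$. Let
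$$m_k=\sup_{a>0}a^{-k}\norm{\hat\psi}_{L^2(|\eta_1|\le a)}.$$
Then \eqref{eq.KL}, with $C_k=C^{k+1}N_k$, characterizes $WF_M$ {\it if and only if} two conditions hold: the shearlets are localized in space and direction at the rate $N$, and the log-convex minorant of $N_k/m_k$ is equivalent to $M_k$. From this we deduce that the decay $\exp(-ca^{-\theta})$ can resolve the Gevrey wavefront set of order $\sigma\ge1$ exactly when $\theta\le1/\sigma$ and $\theta<1$. We also deduce that generators of the type used in \cite{KL} can do so exactly when $\sigma>2$.

Historically, the analytic wavefront set has been studied by means of the FBI transform \cite{BI,Sj}, which also characterizes Denjoy--Carleman wavefront sets; see \cite{Fur} and its references. The theorem of \cite{KL} followed the corresponding one for curvelets \cite{CD}. Grohs \cite{Gro} extended it to Schwartz generators with infinitely many directional vanishing moments. Fell, F\"uhr and Voigtlaender \cite{FFV} and Alberti et al.\ \cite{ADD} extended it to higher dimensions and other dilation groups. Finite orders of regularity are treated in \cite{Gro}, by Han, Paul and Shukla \cite{HPS}, and by F\"uhr and Ghandehari \cite{FG}. These shearlet results concern regularity up to $C^\infty$, and they give sufficient conditions on the generator. For isotropic wavelets, global mapping properties on Gelfand--Shilov spaces are studied in \cite{PRTV}.

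Our proofs use Ehrenpreis cutoff functions as in \cite{Hor}, and the splitting in Proposition~\ref{p.direct} follows the direct theorem of \cite{Gro}. The function \eqref{eq.explicit} is a close relative of the Gaussian wave packet of Kiselev and Perel \cite{KP}, which was used as a wavelet in \cite{PS}. The main new step is Lemma~\ref{l.core}, where the reproducing formula is chosen according to the order $k$ of the estimate.

\medskip
The paper is organized as follows. Section~\ref{s.pre} recalls the wavefront sets $WF_M$. In Section~\ref{s.cst} we measure the localization of shearlets and construct generators, and in Section~\ref{s.ana} we compute two examples. The main theorem is stated and proved in Section~\ref{s.wav}. Optimal rates, band-limited generators and one-sided generators are the subject of Section~\ref{s.ext}.

\section{Weight sequences and wavefront sets}\label{s.pre}

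\subsection{Sequences and rates}

We use $\hat f(\xi)=\int f(x)e^{-2\pi i\xi x}dx$, write $\norm{\cdot}$ for the $L^2$ norm, and put $p(D)f=(p\hat f)^\vee$. The letters $C,c$ denote positive constants that may change from line to line. They never depend on the order $k$ or the scale $a$.

For sequences indexed by $k\ge0$, we write $P\preceq Q$ if $P_k\le C^{k+1}Q_k$ for all $k$, and $P\approx Q$ if also $Q\preceq P$. The {\it log-convex minorant} of $Q$ is
$$ Q^*_n=\sup_{\lambda>0}\ \lambda^n\inf_{k\ge0}Q_k\lambda^{-k}. $$
We have $Q^*\le Q$, with equality if $Q$ is positive and log-convex, and $P\preceq Q$ implies $P^*\preceq Q^*$.

\begin{definition}
Let $N=(N_k)$ with $1\le N_k<\infty$. A function $F$ {\em has rate} $N$ if there is a constant $C$ such that
\begin{equation}\label{eq.rate}
|F(a)|\le C^{k+1}N_k\,a^k\quad\text{for all } k\ge0,\ 0<a\le1.
\end{equation}
\end{definition}

If $F$ is bounded on $(0,\infty)$ and \eqref{eq.rate} holds for small $a$, then it holds for all $a>0$ with a larger $C$. We will use this without comment. Having rate $k!^{1/\theta}$ is equivalent to a bound $|F(a)|\le C\exp(-ca^{-\theta})$.

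\subsection{Denjoy--Carleman wavefront sets}

A {\it weight sequence} is a log-convex sequence $M$ with $M_0=1$, $M_k\ge k!$ and $M_{k+1}\preceq M_k$. A function is of class $C^M$ if locally $|\partial^\alpha f|\le C^{|\alpha|+1}M_{|\alpha|}$. The sequence $k!^\sigma$ gives the Gevrey class of order $\sigma\ge1$, which for $\sigma=1$ is the analytic class. Quasianalytic classes are allowed.

Following \cite[Definition~8.4.3]{Hor}, $(t_0,\xi_0)\notin WF_M(f)$ if there are an open cone $\Gamma\ni\xi_0$ and a bounded sequence of compactly supported distributions $f_k$, equal to $f$ in a fixed neighborhood of $t_0$, such that
\begin{equation}\label{eq.WF}
|\xi|^k\,|\hat f_k(\xi)|\le C^{k+1}M_k,\qquad \xi\in\Gamma,\ k\ge0.
\end{equation}
We write $WF_\sigma$ when $M_k=k!^\sigma$, so that $WF_A=WF_1$.

For a compact set $K$ in an open set $U$, there are $\chi_k\in C_0^\infty(U)$, supported in a fixed compact set, with $0\le\chi_k\le1$, $\chi_k=1$ on $K$, and
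$$ |\partial^{\alpha+\beta}\chi_k|\le C_\alpha\,(C_\alpha(k+1))^{|\beta|}\quad\text{for all }\alpha\text{ and all }|\beta|\le k. $$
We call $(\chi_k)$ a {\it cutoff sequence}. For its existence and the following facts, see \cite[Theorem~1.4.2, Lemma~8.4.4, Theorem~8.4.5]{Hor}. The set $WF_M(f)$ is closed and contains $WF(f)$. If $K$ is compact, $\Gamma$ is a closed cone and $WF_M(f)$ does not meet $K\times\Gamma$, then \eqref{eq.WF} holds with $f_k=\chi_kf$ for every cutoff sequence supported in $K$. In particular, $WF_M(f+g)\subset WF_M(f)\cup WF_M(g)$. Finally, $f$ is of class $C^M$ near $t_0$ if and only if $WF_M(f)$ has no point over $t_0$.

\begin{lemma}\label{l.sep}
Let $(\chi_k)$ be a cutoff sequence, $r\ge0$ an integer, $g\in H^{-r}(\R^d)$ and $c_1>0$. If $|\xi-\zeta|\ge c_1(|\xi|+|\zeta|)$ for all $\zeta\in\supp\hat g$, then
$$ |\xi|^k\,|\widehat{\chi_kg}(\xi)|\le C^{k+1}k!\,\norm{g}_{H^{-r}}, $$
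with $C$ independent of $g$ and $\xi$. In particular, if $\hat g$ vanishes on an open cone, then $WF_M(g)$ contains no direction of this cone.
\end{lemma}

\begin{proof}
Integration by parts gives $|\hat\chi_k(\omega)|\le C^{k+1}k!\,|\omega|^{-k}(1+|\omega|)^{-r-d}$. Insert this into $\int\hat\chi_k(\xi-\zeta)\hat g(\zeta)\,d\zeta$ and apply the Cauchy--Schwarz inequality.
\end{proof}

\section{Continuous Shearlet Transform}\label{s.cst}

\subsection{Definition}

Fix $d\ge2$ and an anisotropy exponent $0<\gamma<1$. For $a>0$ and $s\in\R^{d-1}$, let
$$ H_{as}=\begin{pmatrix}1&-s^T\\0&I\end{pmatrix}\begin{pmatrix}a&0\\0&a^\gamma I\end{pmatrix},
\qquad\text{so that}\quad H_{as}^T\xi=(a\xi_1,\ a^\gamma(\xi'-s\xi_1)). $$
The setting of \cite{KL} is $d=2$, $\gamma=\frac12$.

\begin{definition}
A {\em generator} is a real-valued $\psi\in L^2(\R^d)$ with $\norm\psi=1$. We put
$$ \psi_{ast}(x)=(\det H_{as})^{-1/2}\,\psi(H_{as}^{-1}(x-t)),\qquad \Sh_f(a,s,t)=\ip{f}{\psi_{ast}}, $$
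for $f\in L^2$ and, if $\psi\in\cS$, for $f\in\cS'$. We say that $\Sh_f$ {\em has rate $N$ near} $(t_0,s_0)$ if \eqref{eq.rate} holds for $\Sh_f(\cdot,s,t)$, with one constant $C$, for all $(t,s)$ in a neighborhood of $(t_0,s_0)$.
\end{definition}

The normalization is only a convenience, and we omit it in explicit formulas.

\subsection{Localization of Shearlets}

Let $\rho(x)=\max(|x_1|,|x'|^{1/\gamma})$. We measure the mass of $\psi_{a00}$ outside the unit box, outside the unit cone, and at low frequencies:
\begin{align*}
X(a)&=\norm{\psi_{a00}}_{L^2(\rho\ge1)}=\norm{\psi}_{L^2(\rho\ge1/a)},\\
Y(a)&=\norm{\hat\psi_{a00}}_{L^2(|\xi'|\ge|\xi_1|)}=\norm{\hat\psi}_{L^2(|\eta'|\ge a^{\gamma-1}|\eta_1|)},\\
Z(a)&=\norm{\hat\psi_{a00}}_{L^2(|\xi_1|\le1)}=\norm{\hat\psi}_{L^2(|\eta_1|\le a)}.
\end{align*}
The {\it moment sequence} $m_k=\sup_{a>0}a^{-k}Z(a)\in(0,\infty]$ quantifies the vanishing moments of $\psi$ in the $x_1$ direction. It is log-convex with $m_0=1$, so $m_k^{1/k}$ is nondecreasing. For all $a,s,t$ and $\lambda>0$,
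\begin{equation}\label{eq.Z}
\norm{\hat\psi_{ast}}_{L^2(|\xi_1|\le\lambda)}=Z(a\lambda)\le m_k\,(a\lambda)^k.
\end{equation}
To deal with distributions, we also define, for $\psi\in\cS$ and $r=0,1,2,\dots$,
$$ X_r(a)=\max_{|\alpha|,|\beta|\le r}\norm{x^\beta\partial^\alpha\psi_{a00}}_{L^2(\rho\ge1)},\qquad
Y_r(a)=\max_{|\alpha|\le r}\norm{\xi^\alpha\hat\psi_{a00}}_{L^2(|\xi'|\ge|\xi_1|)}. $$

\begin{lemma}\label{l.loc}
For $0<\eps\le1$ there is $\kappa\in(0,1)$ such that, for $|s|\le3$, $R\ge1$ and all $a,t$,
$$ \norm{\psi_{ast}}_{L^2(|x-t|\ge\eps R)}\le X\bigl(\tfrac{a}{\kappa R}\bigr),\qquad
\norm{\hat\psi_{ast}}_{L^2(|\xi'-s\xi_1|\ge\eps|\xi_1|)}\le Y\bigl(\tfrac a\kappa\bigr). $$
If $\psi\in\cS$, $R=1$, $|t|\le1$ and $|\alpha|,|\beta|\le r$, then the same norms of $x^\beta\partial^\alpha\psi_{ast}$ and $\xi^\alpha\hat\psi_{ast}$ are at most $CX_r(a/\kappa)$ and $CY_r(a/\kappa)$.
\end{lemma}

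\begin{proof}
Choose $\kappa$ with $5\kappa^\gamma\le\eps$ and $\kappa^{1-\gamma}\le\eps$. We have $H_{as}=H_{\kappa R,s}H_{a/(\kappa R),0}$. The matrix $H_{\kappa R,s}$ maps $\{\rho<1\}$ into $\{|x|<\eps R\}$, and $H_{\kappa,s}^T$ maps $\{|\xi'-s\xi_1|\ge\eps|\xi_1|\}$ into $\{|\xi'|\ge|\xi_1|\}$. A change of variables gives the first claim. The second follows in the same way, since the affine maps $x\mapsto t+H_{\kappa,s}x$ form a compact family.
\end{proof}

\begin{lemma}\label{l.interp}
If $\psi\in\cS$ and $X,Y$ have rate $k!^{1/\theta}$, then so do all $X_r,Y_r$.
\end{lemma}

\begin{proof}
Let $\chi\in C_0^\infty(\{\rho<1\})$ with $0\le\chi\le1$ and $\chi=1$ on $\{\rho\le\frac12\}$. Put $u=(1-\chi)\psi_{a00}$ and $P=x^\beta\partial^\alpha$. For $a\le1$ we have $\norm{Pu}^2\le\norm u\,\norm{P^*Pu}\le Ca^{-C}X(2a)$. Similarly, $Y_r(a)^2\le Ca^{-C}Y(a)$ by the Cauchy--Schwarz inequality. The powers of $a$ are absorbed by $\exp(-ca^{-\theta})$.
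\end{proof}

\subsection{Construction of generators}

The generators we need satisfy, for some $\nu>0$,
\begin{equation}\label{eq.good}
\psi\in\cS,\qquad m_k\approx k!^\nu,\qquad X\text{ and }Y\text{ have rate }k!^{1+\nu}.
\end{equation}

\begin{prop}\label{p.constr}
\begin{enumerate}
\item[(i)] If $\gamma=\frac12$, the function \eqref{eq.explicit} satisfies \eqref{eq.good} with $\nu=1$.
\item[(ii)] For all $\gamma\in(0,1)$ and $\nu>0$, there is a generator satisfying \eqref{eq.good}.
\item[(iii)] For all $\gamma\in(0,1)$ and $\sigma>1$, there is a generator $\psi\in\cS$ such that $m\approx1$ and $X,Y$ have rate $k!^\sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
We prove (i) here, and (ii) and (iii) in the Appendix. We will use the inequality
\begin{equation}\label{eq.elem}
u^{-1/\nu}+u/a\ge a^{-1/(1+\nu)},\qquad u>0,
\end{equation}
which is seen by comparing $u$ with $a^{\nu/(1+\nu)}$.

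For $z=1+|x'|^2-ix_1$ we have $\re z\ge1$ and $\re\sqrt z\ge\sqrt{|z|/2}\ge\sqrt{\rho(x)/2}$. Hence $\psi\in\cS$ and $X(a)\le Ce^{-c/\sqrt a}$. The formula $e^{-\sqrt z}=\frac1{2\sqrt\pi}\int_0^\infty u^{-3/2}e^{-1/(4u)-uz}\,du$ gives
\begin{equation}\label{eq.hat}
\hat\psi(\eta)=c\,|\eta_1|^{-\frac{d+2}2}\exp\Bigl(-2\pi|\eta_1|-\frac1{8\pi|\eta_1|}-\frac{\pi|\eta'|^2}{2|\eta_1|}\Bigr).
\end{equation}
On the set defining $Y(a)$ we have $|\eta'|^2/|\eta_1|\ge|\eta_1|/a$. Applying \eqref{eq.elem} to half of the exponent, we get $Y(a)\le Ce^{-c/\sqrt a}$. Integrating in $\eta'$, we find $ce^{-C/a}\le Z(a)\le Ce^{-c/a}$, and so $m_k\approx k!$.
\end{proof}

\section{Analysis of singularities}\label{s.ana}

Before turning to the general result, we compute two examples with $\gamma=\frac12$ and the generator \eqref{eq.explicit}.

\subsection{Point singularities}

For the Dirac $\delta$ we have
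$$ \Sh_\delta(a,s,t)=c\,a^{-\frac{d+1}4}\,\re\,\exp\Bigl(-\sqrt{1+a^{-1}\bigl(|t'|^2+i(t_1+s\cdot t')\bigr)}\,\Bigr). $$
This is unbounded as $a\to0$ if $t=0$. If $t\ne0$, the coefficient of $a^{-1}$ does not vanish, and $\Sh_\delta=O(e^{-c/\sqrt a})$. Thus a distant singularity contributes $O(e^{-c/\sqrt a})$.

\subsection{Smooth singularities}

Let $\sigma\ge1$ and $f(x)=\int e^{-|u|^{1/\sigma}}e^{2\pi iux_1}du$. This function is smooth, and it is analytic if $\sigma=1$. We have
$$ \Sh_f(a,0,0)=a^{\frac{d+1}4}\int_\R e^{-|u|^{1/\sigma}}\,\hat\psi(au,0)\,du, $$
with a positive integrand by \eqref{eq.hat}. Since $|u|^{1/\sigma}+|au|^{-1}\ge a^{-1/(1+\sigma)}$, the integral is $O(\exp(-ca^{-1/(1+\sigma)}))$. Restricting it to $1\le a^{\sigma/(1+\sigma)}u\le2$ gives a lower bound of the same form. The decay therefore records $\sigma$. For $\sigma=1$ it has the same form as the contribution of a distant singularity.

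\section{Characterization of the wavefront sets $WF_M$}\label{s.wav}

A real generator does not distinguish opposite directions. As in \cite{KL}, we therefore call $(t_0,s_0)$ an {\it $M$-regular directed point} of $f$ if neither of the points $(t_0,\pm(1,s_0))$ lies in $WF_M(f)$. We say that $(\psi,N)$ {\it resolves $WF_M$ on $L^2$} (or {\it on $\cS'$}) if, for every $f$ in this space and every $(t_0,s_0)$,
$$ (t_0,s_0)\text{ is $M$-regular for } f\quad\Longleftrightarrow\quad\Sh_f\text{ has rate $N$ near }(t_0,s_0). $$

\begin{theorem}\label{th.main}
Let $\psi$ be a generator with moment sequence $m$, let $M$ be a weight sequence, and let $N_k\ge1$.
\begin{enumerate}
\item[(i)] $(\psi,N)$ resolves $WF_M$ on $L^2$ if and only if $X$ and $Y$ have rate $N$ and
\begin{equation}\label{eq.B}
(N/m)^*\approx M.
\end{equation}
\item[(ii)] If $\psi\in\cS$, then $(\psi,N)$ resolves $WF_M$ on $\cS'$ if and only if $X_r$ and $Y_r$ have rate $N$ for every $r$ and \eqref{eq.B} holds.
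\end{enumerate}
\end{theorem}

Here $N_k/\infty=0$, so \eqref{eq.B} implies that all $m_k$ are finite and that $M_km_k\preceq N_k$. Combining the theorem with Lemma~\ref{l.interp} and Proposition~\ref{p.constr}, we obtain the result announced in the Introduction.

\begin{cor}\label{c.univ}
Let $\psi$ satisfy \eqref{eq.good}; for example, let $\gamma=\frac12$, $\nu=1$ and $\psi$ be given by \eqref{eq.explicit}. Then $(\psi,k!^\nu M_k)$ resolves $WF_M$ on $\cS'$ for every weight sequence $M$. In particular, the decay $\exp(-ca^{-1/(\nu+\sigma)})$ resolves $WF_\sigma$ for every $\sigma\ge1$.
\end{cor}

The directions with $\xi_1=0$ are handled as in \cite{KL}, by the transforms $\Sh^{(j)}_f$ in which $x_1$ and $x_j$ are interchanged. These $d$ transforms, with $s\in[-1,1]^{d-1}$, cover all directions. By compactness, they also resolve the singular support: $f$ is of class $C^M$ near $t_0$ if and only if all of them have rate $N$, uniformly for $s\in[-1,1]^{d-1}$ and $t$ near $t_0$.

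The proof of Theorem~\ref{th.main} takes the rest of this section. If $g(x)=f(t_0+H_{1,s_0}x)$, then $\Sh_g(a,s,t)=\Sh_f(a,s+s_0,t_0+H_{1,s_0}t)$, and $(0,0)$ is $M$-regular for $g$ exactly when $(t_0,s_0)$ is $M$-regular for $f$. So it suffices to consider the point $(0,0)$. We begin with the direct implication.

\begin{prop}\label{p.direct}
Suppose that $X,Y$ have rate $N$ and $M_km_k\preceq N_k$. If $f\in L^2$ and $(0,0)$ is $M$-regular for $f$, then $\Sh_f$ has rate $N$ near $(0,0)$.
\end{prop}

\begin{proof}
Let $\Gamma=\{|\xi'|\le2\eps|\xi_1|\}$, with $\eps$ so small that $WF_M(f)$ does not meet $\{|x|\le3\eps\}\times\Gamma$. Take a cutoff sequence equal to $1$ on $\{|x|\le2\eps\}$ and supported in $\{|x|\le3\eps\}$. Given $k$, put $g=\chi_{k+d+1}f$. For $|s|,|t|\le\eps$, Lemma~\ref{l.loc} gives
$$ |\Sh_f(a,s,t)|\le\norm f\,\bigl(X(a/\kappa)+Y(a/\kappa)\bigr)+\int_\Gamma|\hat g|\,|\hat\psi_{ast}|\,d\xi. $$
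Let $\Gamma_0=\Gamma\cap\{|\xi_1|\le1\}$ and $\Gamma_j=\Gamma\cap\{2^{j-1}<|\xi_1|\le2^j\}$ for $j\ge1$. By \eqref{eq.WF} and $M_{k+d+1}\preceq M_k$, we have $\norm{\hat g}_{L^2(\Gamma_j)}\le C^{k+1}M_k2^{-j(k+1)}$ for all $j\ge0$. By \eqref{eq.Z}, the integral over $\Gamma_j$ is at most $2^{-j}C^{k+1}M_km_ka^k$. Summing over $j$ completes the proof.
\end{proof}

The inverse implication requires two lemmata. The first one localizes a convolution. It replaces the size of a factor far away by the size of a high order primitive of this factor.

\begin{lemma}\label{l.cut}
Let $\lambda\ge1$, $1\le n\le2\lambda$, $R\ge R_0>0$ and $E=1+\lambda^{-1}\partial_1$. Let $(p,p')$ be $(2,2)$ or $(\infty,1)$. Suppose that $u=E^n\tilde u$ with $u,\tilde u\in L^p$, and that $v$ is smooth with $\partial_1^jv\in L^{p'}$ for $0\le j\le n$. Then
\begin{align*}
|u*v(y)|\le{}&\norm u_{L^p(|z-y|\le2R)}\,\norm v_{L^{p'}(|z|\le2R)}\\
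&+C^{n+1}\,\norm{\tilde u}_{L^p}\,\max_{0\le j\le n}\norm{\lambda^{-j}\partial_1^jv}_{L^{p'}(|z|\ge R)},
\end{align*}
where $C$ depends only on $d$ and $R_0$.
\end{lemma}

\begin{proof}
Take a cutoff sequence equal to $1$ on $\{|z|\le1\}$ and supported in $\{|z|\le2\}$, and put $\chi=\chi_n(\cdot/R)$. Then $u*v=u*(\chi v)+\tilde u*E^n((1-\chi)v)$. Since $n\le2\lambda$, we have $|\lambda^{-j}\partial_1^j\chi|\le C^{j+1}$ for $j\le n$. The claim follows from the Leibniz rule and H\"older's inequality.
\end{proof}

The second lemma estimates one frequency block of $f$. Let $e_1=(1,0,\dots,0)$. For $0<\eps\le\frac12$, let $(\vt_k)$ be a cutoff sequence equal to $1$ on $\{|\zeta-e_1|\le\eps/2\}$ and supported in $\{|\zeta-e_1|\le\eps\}$.

\begin{lemma}\label{l.core}
Suppose that $X,Y$ have rate $N$, that $k!\,m_k\preceq N_k$, and that $\Sh_f$ has rate $N$ uniformly for $|s|,|t|\le3\eps$.
\begin{enumerate}
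\item[(i)] If $f\in L^2$, then for all $k\ge0$, $\lambda\ge1$ and $|x|\le\eps$,
$$ |\vt_k(D/\lambda)f(x)|\le C^{k+1}\,\frac{N_k}{m_k}\,\lambda^{2d-k}. $$
\item[(ii)] If $\psi\in\cS$ and $f\in H^{-r}$, $r\ge0$, then for each fixed $k>d$ the left-hand side is $O(\lambda^{r+2d-k})$ as $\lambda\to\infty$, uniformly for $|x|\le\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The left-hand side is always at most $C\lambda^{d/2}$, and $k^k\preceq N_k/m_k$. This proves the claim if $k\le d$ or $k>\lambda$. Assume from now on that $d<k\le\lambda$.

\smallskip
{\it Step 1: a reproducing formula adapted to $k$.} Choose $b>0$ with $Z(b)\ge\frac34m_kb^k$, and put
$$ w=m_kb^k,\qquad \Delta=N_k\,(b/\lambda)^k. $$
Our goal is the bound $C^{k+1}\lambda^{2d}\Delta/w$. Since $Z(b/2)\le w/2$, the $L^2$ norm of $\hat\psi$ on $\{b/2\le|\eta_1|\le b\}$ is at least $w/4$. Let $(\beta_k)$ be a cutoff sequence on $\R$, equal to $1$ on $[\frac12,1]$ and supported in $[\frac14,2]$. As $|\hat\psi|$ is even,
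\begin{equation}\label{eq.J}
J:=\int\beta_k(\eta_1/b)\,|\hat\psi(\eta)|^2\,\eta_1^{-d}\,d\eta\ \ge\ \tfrac1{32}\,b^{-d}w^2.
\end{equation}
Let $d\mu=a^{-d-1}\,da\,ds$. For fixed $\xi$ with $\xi_1>0$, the substitution $(a,s)\mapsto\eta=H_{as}^T\xi$ turns $|\hat\psi_{as0}(\xi)|^2\,d\mu$ into $|\hat\psi(\eta)|^2\eta_1^{-d}\,d\eta$ on $\{\eta_1>0\}$. Hence, with $p_a(\xi)=\vt_k(\xi/\lambda)\,\beta_k(a\xi_1/b)$,
\begin{equation}\label{eq.repr}
J\,\vt_k(D/\lambda)f(x)=\int\Bigl(\int\hat f(\xi)\,|\hat\psi_{as0}(\xi)|^2\,p_a(\xi)\,e^{2\pi i\xi x}\,d\xi\Bigr)\,d\mu(a,s).
\end{equation}
The function $p_a$ vanishes identically unless
\begin{equation}\label{eq.a}
\frac b{6\lambda}\le a\le\frac{4b}\lambda,
\end{equation}
and we only consider these scales.

\smallskip
{\it Step 2: the slopes $|s|>3\eps$.} On the support of $p_a$ we have $|\xi'|\le2\eps\xi_1$. So for $|s|>3\eps$ the point $\eta=H_{as}^T\xi$ satisfies $b/4\le\eta_1\le2b$ and $|\eta'|\ge\eps a^{\gamma-1}\eta_1\ge(Cb/\lambda)^{\gamma-1}\eta_1$. We integrate first in $(a,s)$, using the substitution above. This part of \eqref{eq.repr} is then at most
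\begin{equation}\label{eq.fars}
\Bigl(\frac4b\Bigr)^dZ(2b)\,Y\Bigl(\frac{Cb}\lambda\Bigr)\int|\hat f(\xi)|\,\vt_k(\xi/\lambda)\,d\xi\ \le\ C^{k+1}\,b^{-d}\,w\,\Delta\,\lambda^{d/2}.
\end{equation}

\smallskip
{\it Step 3: the synthesis kernel.} Let $|s|\le3\eps$, and put $P=\check p_a$ and $K=\psi_{as0}*P$. By \eqref{eq.Z},
\begin{equation}\label{eq.K2}
\norm K\le Z(2b)\le2^kw.
\end{equation}
Let $n=k+1$ and $\tilde\psi=E^{-n}\psi_{as0}$. The symbol of $E$ has modulus at least $\max(1,|\xi_1|/\lambda)$, so \eqref{eq.Z} and \eqref{eq.a} give
\begin{equation}\label{eq.tilde}
\norm{\tilde\psi}\le Z(a\lambda)+\sum_{j\ge0}2^{-j(k+1)}Z(2^{j+1}a\lambda)\le C^{k+1}w.
\end{equation}
For $0\le j\le2n$, the function $\zeta_1^j\,p_a(\lambda\zeta)$ is supported in $\{|\zeta|\le2\}$ and bounded by $C^{k+1}$. Since $a\lambda/b\le4$, its derivatives of order $k$ are bounded by $C^{k+1}k^k$. By Plancherel's theorem,
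$$ \norm{\lambda^{-j}\partial_1^jP}\le C^{k+1}\lambda^{d/2},\qquad \norm{\,|z|^k\lambda^{-j}\partial_1^jP}\le C^{k+1}k^k\lambda^{d/2-k}. $$
For $|y|\ge\eps$ and $j\le n$, we apply Lemma~\ref{l.cut} with $p=2$, $u=\psi_{as0}$, $v=\lambda^{-j}\partial_1^jP$ and $R=|y|/4$. Together with Lemma~\ref{l.loc} and \eqref{eq.tilde}, it yields
\begin{align*}
|\lambda^{-j}\partial_1^jK(y)|&\le C^{k+1}\lambda^{d/2}\Bigl(X\bigl(Ca/|y|\bigr)+w\,k^k(\lambda|y|)^{-k}\Bigr)\\
&\le C^{k+1}\lambda^{d/2}\,\Delta\,|y|^{-k}.
\end{align*}
In the last line we used the rate of $X$, \eqref{eq.a}, and $k^km_k\preceq N_k$. Since $k>d$, the functions $\partial_1^jK$ are integrable and
\begin{equation}\label{eq.K1}
\max_{0\le j\le n}\norm{\lambda^{-j}\partial_1^jK}_{L^1(|y|\ge\eps)}\le C^{k+1}\lambda^{d/2}\Delta.
\end{equation}

\smallskip
{\it Step 4: the slopes $|s|\le3\eps$.} The function $F=\Sh_f(a,s,\cdot)$ has the integrable Fourier transform $\hat f\,\overline{\hat\psi_{as0}}$, so the inner integral in \eqref{eq.repr} equals $F*K(x)$. By hypothesis, $|F(t)|\le C^{k+1}\Delta$ for $|t|\le3\eps$. Moreover, $\tilde F=E^{-n}F$ satisfies
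\begin{equation}\label{eq.Ft}
\norm{\tilde F}_{L^\infty}\le\norm f\,\norm{\tilde\psi}\le C^{k+1}w.
\end{equation}
We apply Lemma~\ref{l.cut} again, with $p=\infty$, $u=F$, $v=K$ and $R=\eps$. By \eqref{eq.K2} and \eqref{eq.K1},
$$ |F*K(x)|\le C^{k+1}\,\Delta\,w+C^{k+1}\,w\,\lambda^{d/2}\Delta,\qquad|x|\le\eps. $$
The set of $(a,s)$ with \eqref{eq.a} and $|s|\le3\eps$ has $\mu$-measure at most $C(\lambda/b)^d$. Adding \eqref{eq.fars}, we see that \eqref{eq.repr} is at most $C^{k+1}\lambda^{3d/2}b^{-d}w\Delta$ in modulus. Dividing by $J$ and using \eqref{eq.J}, we obtain (i).

\smallskip
(ii) Now $k$, and hence $b$ and $w$, are fixed. For large $\lambda$ we have $k\le\lambda$, and the scales \eqref{eq.a} are less than $1$. The norm of $f$ was used only in \eqref{eq.fars} and \eqref{eq.Ft}. In \eqref{eq.fars}, the integral is now $O(\lambda^{r+d/2})$. In \eqref{eq.Ft}, we use instead $\norm{\tilde F}_{L^\infty}\le\norm f_{H^{-r}}\norm{\psi_{as0}}_{H^r}=O(a^{-r})=O(\lambda^r)$. So the final bound only gains a factor $O(\lambda^r)$.
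\end{proof}

We next show that the conditions of the theorem are necessary.

\begin{prop}\label{p.nec}
If $(\psi,N)$ resolves $WF_M$ on $L^2$, then $X,Y$ have rate $N$ and \eqref{eq.B} holds. If $\psi\in\cS$ and $(\psi,N)$ resolves $WF_M$ on $\cS'$, then also all $X_r,Y_r$ have rate $N$.
\end{prop}

\begin{proof}
We use the following form of uniform boundedness. {\it If $u_a$ are vectors in a Hilbert space and $a\mapsto\ip g{u_a}$ has rate $N$ for every $g$, then $\norm{u_a}$ has rate $N$.} Indeed, the closed, convex, symmetric sets
$$\{g:|\ip g{u_a}|\le j^{k+1}N_ka^k\text{ for all }k\ge0,\ 0<a\le1\},\qquad j=1,2,\dots,$$
cover the space. By Baire's theorem, one of them contains a ball about $0$.

If $g\in L^2$ vanishes on $\{\rho<1\}$, then $(0,0)$ is $M$-regular for $g$. By Lemma~\ref{l.sep}, the same is true if $\hat g$ vanishes on $\{|\xi'|<|\xi_1|\}$. In both cases $\ip g{\psi_{a00}}$ has rate $N$. Hence $X$ and $Y$ have rate $N$. Testing with the tempered distributions $\partial^\alpha(x^\beta g)$ in the first case and $\partial^\alpha g$ in the second gives the claim for $X_r$ and $Y_r$.

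Next we prove $M\preceq(N/m)^*$. Let $h(\lambda)=\inf_kM_k\lambda^{-k}\le1$, and let $\hat f(\xi)=h(|\xi_1|)g(\xi)$ with $g\in L^2$. The part $f'$ of $f$ with frequencies in $\{|\xi'|\le|\xi_1|\}$ satisfies $\norm{\partial^\alpha f'}\le(2\pi)^{|\alpha|}M_{|\alpha|}\norm g$. By the Sobolev embedding, it is of class $C^M$. Lemma~\ref{l.sep} applies to $f-f'$, and so $(0,0)$ is $M$-regular for $f$. It follows that $\norm{h(|\xi_1|)\hat\psi_{a00}}$ has rate $N$. Since $h$ is nonincreasing,
$$ h(\lambda)\,Z(a\lambda)\le C^{k+1}N_ka^k\quad\text{for all }a,\lambda>0. $$
For $\lambda=M_{k+1}/M_k$, log-convexity gives $h(\lambda)=M_k\lambda^{-k}$. Dividing by $a^k$ and taking the supremum over $a$, we get $M_km_k\preceq N_k$. Thus $M=M^*\preceq(N/m)^*$.

Finally, we prove $(N/m)^*\preceq M$. The function $q(\lambda)=\inf_k(N_k/m_k)\lambda^{-k}$ is bounded, nonincreasing and rapidly decreasing. Define a smooth $f\in L^2$ by
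$$ \hat f=\sum_{j\ge0}2^{-j}q(2^{j+1})\,\one_{I_j},\qquad I_j=[2^j,2^j+1]\times[0,1]^{d-1}. $$
By \eqref{eq.Z}, for all $a,s,t$ and $k$,
$$ |\Sh_f(a,s,t)|\le\sum_{j\ge0}2^{-j}q(2^{j+1})\,m_k\,(2^{j+1}a)^k\le2N_ka^k. $$
Hence every directed point is $M$-regular for $f$. The directions with $\xi_1=0$ do not occur in $WF_M(f)$, by Lemma~\ref{l.sep}. So $WF_M(f)$ is empty and $f$ is of class $C^M$. As $\hat f\ge0$, we obtain
$$ 2^{jn}q(2^{j+1})\le|\partial_1^{n+1}f(0)|\le C^{n+1}M_n\quad\text{for all }j,n\ge0. $$
By monotonicity of $q$, this means that $(N/m)^*_n=\sup_\lambda\lambda^nq(\lambda)\preceq M_n$.
\end{proof}

We are ready to finish the proof.

\begin{proof}[Proof of Theorem~\ref{th.main}]
By Proposition~\ref{p.nec}, only the sufficiency of the conditions remains.

(i) One implication is Proposition~\ref{p.direct}. For the other, let $f\in L^2$ and let $\Sh_f$ have rate $N$ for $|s|,|t|\le3\eps$, where $\eps\le\frac12$. Take a cutoff sequence $(\chi_n)$ equal to $1$ near $0$ and supported in $\{|x|\le\eps\}$. Let $\lambda=|\xi|\ge1$ and $|\xi/\lambda-e_1|\le\eps/4$. For any $k$, we split
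\begin{equation}\label{eq.split}
f=\vt_k(D/\lambda)f+(1-\vt_k(D/\lambda))f.
\end{equation}
Lemma~\ref{l.core}(i) applies to the first term. Lemma~\ref{l.sep} applies to the second, with $c_1$ depending only on $\eps$. Therefore
$$ |\widehat{\chi_nf}(\xi)|\le C\lambda^{2d}\,\frac{N_k}{m_k}\Bigl(\frac C\lambda\Bigr)^k+C^{n+1}n!\,\lambda^{-n}. $$
The infimum over $k$ of the first term is at most $C\lambda^{2d}(N/m)^*_{n+2d}(C/\lambda)^{n+2d}$. By \eqref{eq.B} and $M_{n+2d}\preceq M_n$, this is at most $C^{n+1}M_n\lambda^{-n}$. So \eqref{eq.WF} holds in a cone about $e_1$ (it is trivial for $|\xi|\le1$), and $(0,e_1)\notin WF_M(f)$. Since $\Sh_{\bar f}=\overline{\Sh_f}$, the same argument applies to $\bar f$, and gives $(0,-e_1)\notin WF_M(f)$.

(ii) Let $f\in\cS'$. For $\chi\in C_0^\infty$ equal to $1$ near $0$ and a cone $\Gamma=\{|\xi'|\le\eps|\xi_1|\}$, write $f=f_1+f_2+f_3$, where
$$ f_1=(1-\chi)f,\qquad\hat f_2=(1-\one_\Gamma)\,\widehat{\chi f},\qquad\hat f_3=\one_\Gamma\,\widehat{\chi f}. $$
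Choose $r$ with $\chi f\in H^{-r}$ and $|\ip fu|\le C\max_{|\alpha|,|\beta|\le r}\norm{x^\beta\partial^\alpha u}$ for $u\in\cS$. For small $s,t$, Lemma~\ref{l.loc} gives $|\Sh_{f_1}|\le CX_r(a/\kappa)$ and $|\Sh_{f_2}|\le CY_r(a/\kappa)$. So both transforms have rate $N$ near $(0,0)$. Also, $(0,0)$ is $M$-regular for $f_1$, and for $f_2$ by Lemma~\ref{l.sep}. If $f_3\in L^2$, the desired equivalence for $f$ thus follows from (i) applied to $f_3$.

It remains to show that either side of the equivalence allows us to choose $\chi$ and $\Gamma$ with $f_3\in L^2$. If $(0,0)$ is $M$-regular, this follows from $WF(f)\subset WF_M(f)$. Suppose instead that $\Sh_f$ has rate $N$ near $(0,0)$. By what we have shown about $f_1$, we may assume that $f$ has compact support, so that $f\in H^{-r}$ for some $r$. Let $\eps$ be as in Lemma~\ref{l.core}, and let $\chi$ be supported in $\{|x|\le\eps\}$. We use \eqref{eq.split} with $k>d$ fixed. The first term contributes $O(|\xi|^{r+2d-k})$ to $\widehat{\chi f}(\xi)$, by Lemma~\ref{l.core}(ii). The contribution of the second is rapidly decreasing, by Lemma~\ref{l.sep} with a constant sequence $\chi$ and $k$-dependent constants. Since $k$ is arbitrary, $\widehat{\chi f}$ decreases rapidly in a fixed cone about $e_1$. By conjugation, the same holds about $-e_1$. Hence $f_3\in L^2$ if $\Gamma$ is narrow enough.
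\end{proof}

\section{Optimal rates and other generators}\label{s.ext}

Since the conditions in Theorem~\ref{th.main} are necessary, they also show what shearlets cannot do. For Gevrey classes we will use \eqref{eq.B} in the following form.

\begin{lemma}\label{l.good}
Suppose that $(\psi,N)$ resolves $WF_\sigma$ on $L^2$. Then there is $A\ge2$ such that every interval $[j,Aj]$, with real $j\ge1$, contains an integer $i$ for which
$$ X(a)\le(A\,i^\sigma a)^i\,m_i\quad\text{for all }a>0. $$
\end{lemma}

\begin{proof}
Let $Q=N/m$. By \eqref{eq.B}, $Q_i\ge c^{i+1}i^{\sigma i}$ and $\inf_iQ_iu^{-\sigma i}\le Ce^{-cu}$ for $u>0$. So there are $c_1,c_2>0$ such that, for every large $u$, some $i$ satisfies
$$ Q_i\le u^{\sigma i}\quad\text{and}\quad(c_1i/u)^{\sigma i}\le e^{-c_2u}. $$
The second inequality says that $y=i/u$ satisfies $\sigma y\log(c_1y)\le-c_2$. This confines $y$ to a fixed interval $[y_0,y_1]\subset(0,\infty)$. The first inequality then gives $N_i\le(i/y_0)^{\sigma i}m_i$. Since $X$ has rate $N$, the choice $u=j/y_0$ proves the claim for large $j$. Enlarging $A$ covers the remaining $j$.
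\end{proof}

\subsection{Optimal rates}

In Corollary~\ref{c.univ}, the loss $k!^\nu$ can be made arbitrarily small in the exponent. In the analytic case, some loss of this type is unavoidable.

\begin{theorem}\label{th.rates}
Let $d\ge2$ and $0<\gamma<1$.
\begin{enumerate}
\item[(i)] If $(\psi,N)$ resolves $WF_A$ on $L^2$, then $k!^{1+\nu}\preceq N_k$ for some $\nu>0$.
\item[(ii)] Let $\sigma\ge1$ and $\theta>0$. There is a generator for which the decay $\exp(-ca^{-\theta})$ resolves $WF_\sigma$ on $L^2$ if and only if $\theta\le1/\sigma$ and $\theta<1$. In this case there is a Schwartz generator for which it does so on $\cS'$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Put $\mu_k=m_k^{1/k}$. We claim that there is an integer $L\ge2$ with $\mu_{Lk}>2\mu_k$ for all $k\ge1$. As $\mu_k$ is nondecreasing, this gives $\mu_k\ge ck^\nu$ with $\nu=\log2/\log L$, and (i) follows from $k!\,m_k\preceq N_k$.

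Suppose that $\mu_n\le2\mu_k$, where $n=Lk$ and $L\ge2$. The constants below do not depend on $k$ or $L$. Let $u(x)=\mu_k^{1/2}\psi(\mu_kx_1,x')$ and $z(y)=\norm{\hat u}_{L^2(|\eta_1|\le y)}=Z(y/\mu_k)$. Then
$$ \sup_{y>0}y^{-k}z(y)=1,\qquad z(y)\le\min(1,(2y)^n). $$
For $y\le\frac18$ and for $y\ge2$, the second relation gives $y^{-k}z(y)\le\frac12$. Hence
\begin{equation}\label{eq.z}
z(2)\ge8^{-k},\qquad z(\tfrac14)\le2^{-n}.
\end{equation}
For $4A^2\le R\le n$, Lemma~\ref{l.good} provides an integer $i\in[R/(4A^2),R/(4A)]$ with
$$ \norm u_{L^2(|x_1|\ge R)}\le X\bigl(1/(\mu_kR)\bigr)\le\Bigl(\frac{Ai\mu_i}{\mu_kR}\Bigr)^i\le2^{-i}. $$
Thus $\norm u_{L^2(|x_1|\ge R)}\le2e^{-cR}$ for all $0\le R\le n$. It follows that the $L^2(\R^{d-1})$-valued entire function
$$ U(\zeta)=\int_{-n}^nu(x_1,\cdot)\,e^{-2\pi i\zeta x_1}\,dx_1 $$
is bounded by a constant in a strip $|\im\zeta|\le c$. By Plancherel's theorem, its $L^2$ norm on $[-y,y]$ differs from $z(y)$ by at most $2e^{-cn}$. In particular, its $L^2$ norm on $[-\frac14,\frac14]$ is at most $Ce^{-cn}$. Since $U'$ is bounded on $\R$, its supremum on this interval obeys a bound of the same form. We now apply the two-constants theorem to the subharmonic function $\log\norm U$ in the strip slit along $[-\frac14,\frac14]$. It gives $\norm U\le Ce^{-cn}$ on $[-2,2]$, with a smaller $c$. By \eqref{eq.z}, we conclude that $8^{-k}\le Ce^{-cLk}$. If $L$ is large, this fails for every $k\ge1$, and the claim is proved.

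(ii) If $(\psi,k!^{1/\theta})$ resolves $WF_\sigma$, then $k!^\sigma\preceq k!^\sigma m_k\preceq k!^{1/\theta}$, so $\theta\le1/\sigma$. The case $\theta=\sigma=1$ is excluded by (i). Conversely, for $\theta<1/\sigma$ we use Corollary~\ref{c.univ} and Proposition~\ref{p.constr}(ii) with $\nu=1/\theta-\sigma$. For $\theta=1/\sigma<1$ we use Proposition~\ref{p.constr}(iii), Lemma~\ref{l.interp} and Theorem~\ref{th.main}(ii).
\end{proof}

\subsection{Band-limited generators}

For the generators of \cite{KL} and \cite{FFV}, the support of $\hat\psi$ is a compact subset of $\{\eta_1\ne0\}$. With parabolic scaling, the following result places their threshold at $\sigma=2$.

\begin{prop}\label{p.band}
Let $\psi$ be a generator such that $\supp\hat\psi$ is a compact subset of $\{\eta_1\ne0\}$.
\begin{enumerate}
\item[(i)] If $1\le\sigma\le1/\gamma$, then there is no $N$ for which $(\psi,N)$ resolves $WF_\sigma$ on $L^2$.
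\item[(ii)] If $\sigma>1/\gamma$ and $\hat\psi$ is Gevrey of order $\gamma\sigma$, then the decay $\exp(-ca^{-1/\sigma})$ resolves $WF_\sigma$ on $\cS'$.
\end{enumerate}
\end{prop}

\begin{proof}
Here $Y(a)=Z(a)=0$ for small $a$, and so $m\approx1$.

(i) If $(\psi,N)$ resolved $WF_\sigma$, then Lemma~\ref{l.good}, with $j$ a small multiple of $a^{-1/\sigma}$, would give $X(a)\le C\exp(-ca^{-1/\sigma})$. For $R\ge1$ we would get
$$ \norm\psi_{L^2(|x'|\ge R)}\le X(R^{-1/\gamma})\le C\exp(-cR^{1/(\gamma\sigma)})\le Ce^{-cR}. $$
Then $\hat\psi(\eta_1,\cdot)$ would be real analytic and compactly supported for almost every $\eta_1$, which forces $\psi=0$.

(ii) We have $|\psi(x)|\le C\exp(-c|x|^{1/(\gamma\sigma)})$, and $\rho(x)\ge1/a\ge1$ implies $|x|\ge a^{-\gamma}$. So $X$ has rate $k!^\sigma$, and we conclude by Lemma~\ref{l.interp} and Theorem~\ref{th.main}(ii).
\end{proof}

\subsection{One-sided generators}

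Opposite directions can be separated by complex generators with $\hat\psi=0$ for $\eta_1<0$. For these, call $(t_0,s_0)$ $M$-regular if $(t_0,(1,s_0))\notin WF_M(f)$. Then Theorem~\ref{th.main} holds as stated. In the proof, the cones $\Gamma$ are replaced by their halves with $\xi_1\ge0$, the other halves being invisible to $\psi_{ast}$, and the passage to $\bar f$ is omitted. The bound \eqref{eq.J} still holds, since all the mass of $\hat\psi$ lies in $\{\eta_1>0\}$. In the last step of Proposition~\ref{p.nec}, Lemma~\ref{l.sep} disposes of all directions with $\xi_1\le0$. In particular, the function \eqref{eq.explicit}, without taking the real part, resolves the signed sets $WF_M$ at the rates $k!M_k$.

We have only considered criteria of the form \eqref{eq.rate}, with continuous parameters $a,s,t$. Discrete shearlet systems and other dilation groups are not covered by our results.

\appendix
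\section{Additional Computations}

\begin{proof}[Proof of Proposition~\ref{p.constr}(ii) and (iii)]
Let $p=1/(1-\gamma)$. The Gelfand--Shilov space $S^{\gamma}_{1-\gamma}$ is nontrivial \cite[Ch.~IV]{GS}. That is, there is an entire function $g\not\equiv0$ with
$$ |g(\zeta)|\le C\exp(-c|\re\zeta|^p+C|\im\zeta|^p). $$
Replacing $g$ by $g(\zeta)g(-\zeta)\overline{g(\bar\zeta)g(-\bar\zeta)}$, we may assume that $g$ is even and real on $\R$. A shift of the contour of integration gives $|\check g(y)|\le C\exp(-c|y|^{1/\gamma})$ for real $y$.

(ii) Define
\begin{align*}
\hat\psi(\eta)&=\exp\bigl(-|\eta_1|-|\eta_1|^{-1/\nu}\bigr)\prod_{j=2}^dg\bigl(\eta_j/|\eta_1|^\gamma\bigr),\\
\Phi(\eta)&=|\eta_1|+|\eta_1|^{-1/\nu}+\bigl(|\eta'|/|\eta_1|^\gamma\bigr)^p.
\end{align*}
Since $\hat\psi$ is real and even, $\psi$ is real. Fix a small $\tau>0$. For $\eta_1>0$, the function $\hat\psi$ extends holomorphically to the polydisc $|\zeta_1-\eta_1|\le\tau\eta_1$, $|\zeta_j-\eta_j|\le\eta_1^\gamma$. There $\zeta_j/\zeta_1^\gamma=(1+O(\tau))\eta_j/\eta_1^\gamma+O(1)$, so the extension is bounded by $Ce^{-c\Phi(\eta)}$. Cauchy's estimates and symmetry give
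$$ |\partial^\alpha\hat\psi(\eta)|\le C\,\alpha!\,(\tau|\eta_1|)^{-\alpha_1}|\eta_1|^{-\gamma|\alpha'|}\,e^{-c\Phi(\eta)}. $$
Hence $\psi\in\cS$, and $\norm{x_1^k\psi}\preceq k!^{1+\nu}$. So the norm of $\psi$ on $\{|x_1|\ge1/a\}$ has rate $k!^{1+\nu}$.

The Fourier transform of $\psi$ in $x_1$ alone is bounded by
$$ C\,|\eta_1|^{\gamma(d-1)}\exp\bigl(-|\eta_1|-|\eta_1|^{-1/\nu}-c|\eta_1|\,|x'|^{1/\gamma}\bigr). $$
Applying \eqref{eq.elem} to half of the exponent, we see that its $L^2$ norm on $\{|x'|^{1/\gamma}\ge1/a\}$ is at most $C\exp(-ca^{-1/(1+\nu)})$. Thus $X$ has rate $k!^{1+\nu}$. On the set defining $Y(a)$ we have $(|\eta'|/|\eta_1|^\gamma)^p\ge|\eta_1|/a$, and \eqref{eq.elem} gives the same rate for $Y$. Finally,
$$ \int|\hat\psi(\eta)|^2\,d\eta'=c\,|\eta_1|^{\gamma(d-1)}\exp\bigl(-2|\eta_1|-2|\eta_1|^{-1/\nu}\bigr). $$
So $c\exp(-Ca^{-1/\nu})\le Z(a)\le C\exp(-ca^{-1/\nu})$, and $m_k\approx k!^\nu$.

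(iii) Let $v\not\equiv0$ be real, even, Gevrey of order $\sigma$, and supported in $\{1\le|\eta_1|\le2\}$. Put $\hat\psi(\eta)=v(\eta_1)\prod_{j=2}^dg(\eta_j)$. Then $\psi\in\cS$ and $m\approx1$. We have $|\psi(x)|\le C\exp(-c|x_1|^{1/\sigma}-c|x'|^{1/\gamma})$, so $X$ has rate $k!^\sigma$. On the part of $\supp\hat\psi$ that contributes to $Y(a)$, we have $|\eta'|^p\ge1/a$. Hence $Y(a)\le Ce^{-c/a}$.
\end{proof}

\end{document}
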